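# Breakdown of Single-Dot Coulomb Blockade in Multilevel Quantum Dot Arrays: An Exact Phase Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously where the Coulomb blockade of individual dots ends in the Hubbard model of a quantum dot array with $M$ levels per dot, level spacing $\Delta$ and charging energy $U$. For an infinite linear array the critical tunneling is $t_c=\frac14\sqrt{\Delta(\Delta+2U)}$, for every $M$, $U$, $\Delta$ and every integer filling. For a square array we obtain an exact, $M$-independent boundary if there is one electron per dot, or $M\le4$, or $\Delta\ge U/5$. At the remaining integer fillings the critical spacing is fixed within a factor $5/4$.

---

A weakly coupled array of quantum dots holds a definite number of electrons on each dot. Stafford and Das Sarma [1] predicted that this blockade of individual dots ends at a sharp value $t_c$ of the interdot tunneling, where it gives way to a collective Coulomb blockade resembling a Mott insulator. A finite-size version of this change has since been observed [2]. The model of Ref. [1] has $M$ levels per dot, but $t_c$ was given there only for a chain with $M=2$, where the Bethe ansatz applies [3]. The evidence for $M=3$ and $4$ came from diagonalizing small arrays. Recent rigorous work also concerns two species: Grover [4] has proved a charge gap at strong coupling, and Ref. [5] derives a stability bound for the attractive Hubbard model from spin-reflection positivity [6]. For $M>2$ the Bethe ansatz is only an approximation even in one dimension [7], and we know of no exact determination of $t_c$. In this Letter we give one, at integer filling.

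We show that the transition occurs exactly where a single bound electron-hole pair, or exciton, reaches zero energy. The exciton is an elementary two-body problem [8] and gives an upper bound on $t_c$. The difficulty is to exclude an earlier transition driven by bound complexes or by a dense phase, as happens in frustrated magnets [9]. For $M=2$ this is a stability problem of the kind treated in Ref. [5], and we claim nothing new in that case. For $M>2$, excitons built from different levels are not kept apart by the Pauli principle. Nor can the extra levels be discarded as high in energy: at strong coupling the critical spacing is of order $t^2/U$, so of order $U/t$ levels lie within one bandwidth.

We consider the Hamiltonian of Ref. [1] with level-independent tunneling,

$$
\hat H=-t\sum_{\langle x,y\rangle,\alpha}\big(\hat c^\dagger_{x\alpha}\hat c_{y\alpha}+\mathrm{H.c.}\big)+\Delta\sum_{x,\alpha}(\alpha-1)\hat n_{x\alpha}+\frac U2\sum_x\hat n_x(\hat n_x-1).\tag{1}
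$$

Here $\alpha=1,\dots,M$, $\hat n_x=\sum_\alpha \hat n_{x\alpha}$, and $t,\Delta,U>0$. The array $\Lambda$ is a periodic chain ($d=1$) or square lattice ($d=2$) of even side $L\ge4$. For an integer $1\le m\le M-1$, let $|m\rangle$ be the state in which the lowest $m$ levels of every dot are filled. It is an eigenstate with no charge fluctuations. We say that the individual dots are blockaded when it is the ground state with $m|\Lambda|$ electrons.

We group the levels into *shells*. Shell $j\ge1$ consists of the electron level $m+j$ and the hole level $m+1-j$, as far as these exist. Holes are created by $\pm\hat c_{x\alpha}$, with opposite signs on the two sublattices, so that they hop like electrons. Subtracting $(m-\frac12)(U+\Delta)\sum_x\hat n_x$ and a constant from $\hat H$ gives

$$
\hat K=\hat T+\Delta\hat{\mathcal N}+\frac U2\sum_x\hat q_x^2,\qquad \hat{\mathcal N}=\sum_j\big(j-\tfrac12\big)\hat N_j,\qquad \hat K|m\rangle=0. \tag{2}
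$$

Here $\hat q_x=\hat n_x-m$, and $\hat N_j$ counts the electrons and holes in shell $j$. The tunneling term $\hat T$ acts on each electron and hole as $-A/2$, where $A$ is $2t$ times the adjacency matrix of $\Lambda$.

The eigenvalues $4t\sum_\mu\cos k_\mu$ of $A$ are symmetric about zero, and the largest is $W=4dt$. Any function $f(A)$ has a constant diagonal, which we write $\langle f(A)\rangle$. Put $\sigma^2=\langle A^2\rangle=8dt^2$, so that $W/\sigma=\sqrt2$ for the chain and $W/\sigma=2$ for the square lattice. For $E>W$ define

$$
u(E)=\big\langle (E-A)^{-1}\big\rangle^{-1},\qquad D(E)=E-u(E),\qquad X_E=\frac{u(E)}{E-A},\qquad Y_E=X_E-1 .
$$

The matrix $X_E$ is positive, has unit diagonal, and obeys

$$
AX_E-uY_E=DX_E. \tag{3}
$$

Since $u$ increases from $0$ to $\infty$, there is a unique $E_*>W$ with $u(E_*)=U$. We set $\Delta_*=E_*-U$. This number depends on neither $M$ nor $m$.

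**Theorem.** *If $\Delta<\Delta_*$, then $|m\rangle$ is not a ground state with $m|\Lambda|$ electrons. Conversely, suppose that*

*(a) $d=1$; or*

*(b) $d=2$, and at least one of the following holds: $m\in\{1,M-1\}$, $M\le4$, $\Delta_*\ge U/5$.*

*Then, on the whole Fock space,*

$$
\hat K\ \ge\ (\Delta-\Delta_*)\,\hat{\mathcal N}. \tag{4}
$$

*For $\Delta>\Delta_*$ the state $|m\rangle$ is therefore the unique ground state, and the gap above it at fixed electron number is exactly $\Delta-\Delta_*$. In all other cases with $d=2$, inequality (4) holds with $\Delta_*$ replaced by $\frac54\Delta_*$.*

We first treat the exciton. Put one electron at $x$ and one hole at $y$, both in shell 1, with amplitude $X_{xy}$. Then $\hat K$ acts as

$$
X\mapsto-\tfrac12(AX+XA)+\Delta X+U(X-\operatorname{diag}X).
$$

By Eq. (3), $X_{E_*}$ is an eigenvector with eigenvalue $\Delta-\Delta_*$. This proves the first assertion. Given (4), it also gives the exact gap, because $\hat{\mathcal N}\ge1$ on states with $m|\Lambda|$ electrons orthogonal to $|m\rangle$.

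Since $\hat K$ depends on $\Delta$ only through $\Delta\hat{\mathcal N}$, it remains to prove $\hat K\ge0$ at one value of $\Delta$. For the rest of the proof we take $\Delta=\Delta_*$ in cases (a) and (b), and $\Delta=\frac54\Delta_*$ otherwise.

We shall need some properties of $D(E)$. With $w=(E^2-A^2)^{-1}$ and $I=\langle A^2w\rangle$, the symmetry of the spectrum gives

$$
ED=E^2-\frac1{\langle w\rangle}=\frac{\langle A^2w\rangle}{\langle w\rangle}=\frac{E^2I}{1+I}.
$$

The derivative with respect to $E^2$ is $1-\langle w^2\rangle/\langle w\rangle^2\le0$, so $ED$ is nonincreasing. Jensen's inequality with weight $A^2/\sigma^2$ gives $I\ge\sigma^2/(E^2-\langle A^4\rangle/\sigma^2)$. Hence

$$
\sigma^2\ \le\ \frac{\sigma^2}{1-(\langle A^4\rangle-\sigma^4)/(\sigma^2E^2)}\ \le\ ED\ \le\ W^2. \tag{5}
$$

On the square lattice $\langle A^4\rangle\ge\frac94\sigma^4$, because at least 36 closed walks of four steps start at each site. Writing $\delta=\sqrt{\Delta_*/E_*}<1$, we also have

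$$
\sigma\delta\le\Delta_*,\qquad\text{and}\qquad D\le\frac{E_*\Delta_*}{E},\quad \frac DE\le\delta^2\quad\text{for }E\ge E_*. \tag{6}
$$

Next we reduce the many-body problem to one matrix inequality for each shell. We represent the interaction by a random walk of Slater determinants, as in auxiliary-field methods [10], and bound its growth with a positive trial function, in the manner of Barta [11]. Before doing so we weaken the interaction. For integer $q$ we have $q^2\ge1-\cos(\pi q/2)$, so

$$
\hat K\ \ge\ \hat K'=\hat T+\Delta\hat{\mathcal N}-\frac U4\sum_{x,\pm}\big(e^{\pm i\pi\hat q_x/2}-1\big). \tag{7}
$$

Nothing is lost when all $|q_x|\le1$, and in particular nothing is lost for a single exciton.

The Dyson series expresses $e^{-\tau\hat K'}$ as an average over independent Poisson processes of rate $U/4$, one for each pair $(x,\pm)$. At each event the state receives the kick $e^{\pm i\pi\hat q_x/2}$. Between events it evolves in imaginary time with $\hat T+\Delta\hat{\mathcal N}$.

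Let $\Psi$ be a product of Slater determinants, one for each level $\alpha$. Its orbitals are the columns of a full-rank matrix $V_\alpha$ for an electron level, and of the complex conjugate $\bar V_\alpha$ for a hole level. Such states span the Fock space, and $\hat{\mathcal N}$ has a definite value $\mathcal N$ on each. Apart from the factor $e^{-\tau\Delta\mathcal N}$, the random evolution acts on every $V_\alpha$ in the same way:

$$
\dot V_\alpha=\tfrac12AV_\alpha\ \ \text{between kicks},\qquad V_\alpha\to\big(1+\zeta_\pm|x\rangle\langle x|\big)V_\alpha\ \ \text{at a kick},\qquad\zeta_\pm=-1\pm i .
$$

For each shell choose a matrix $X_j$, equal either to $1$ or to some $X_E$, and put $Y_j=X_j-1$. Our trial function is

$$
F=\prod_j\prod_{\alpha\in j}\det\big(V_\alpha^\dagger X_jV_\alpha\big)^{1/2}.
$$

Up to a constant, $F$ bounds the norm of the corresponding state. Let $\mathcal L$ be the generator of the walk, and suppose that

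$$
\mathcal LF\le\Delta\mathcal N F\qquad\text{for all full-rank }V_\alpha. \tag{8}
$$

The matrices $V_\alpha$ keep full rank and stay bounded over finite times, so Dynkin's formula gives $\mathbb E F(\tau)\le e^{\tau\Delta\mathcal N}F(0)$. Then $\|e^{-\tau\hat K'}\Psi\|$ is bounded in $\tau$ for a spanning set of $\Psi$, which forces $\hat K'\ge0$. It is thus enough to arrange (8).

To compute $\mathcal LF$, let $\Gamma_\alpha=V_\alpha(V_\alpha^\dagger X_jV_\alpha)^{-1}V_\alpha^\dagger$ for $\alpha$ in shell $j$, with $\Gamma_\alpha=0$ if the level has no excitations. Between kicks, the logarithm of the determinant for level $\alpha$ grows at the rate $\operatorname{tr}\Gamma_\alpha AX_j$. Since $(X_j)_{xx}=1$ and $|1+\zeta_\pm|=1$, a kick replaces $X_j$ by

$$
X_j+\zeta_\pm Y_j|x\rangle\langle x|+\bar\zeta_\pm|x\rangle\langle x|Y_j .
$$

This is a change of rank at most two. With $g=(\Gamma_\alpha Y_j)_{xx}$, it multiplies the determinant by

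$$
|1+\zeta_\pm g|^2-2(\Gamma_\alpha)_{xx}(Y_j\Gamma_\alpha Y_j)_{xx}\ \le\ 1+2\operatorname{Re}\zeta_\pm g, \tag{9}
$$

where we used the Schwarz inequality for $\Gamma_\alpha\ge0$.

Now define

$$
G_j=\tfrac12\sum_{\alpha\in j}\Gamma_\alpha,\qquad g_{jx}=(G_jY_j)_{xx},\qquad Q^\pm_{jx}=1+2\operatorname{Re}\zeta_\pm g_{jx},\qquad P^\pm_{jx}=\prod_{l<j}Q^\pm_{lx}.
$$

Apply the arithmetic-geometric mean inequality to the two factors (9) in each shell, counting a missing level as a factor 1. It shows that $Q^\pm_{jx}>0$ and that a kick multiplies $F$ by at most

$$
\prod_jQ_{jx}^\pm=1+\sum_jP_{jx}^\pm(Q_{jx}^\pm-1).
$$

We encode a pair of real numbers $P^\pm$ as the complex number $[P]=\frac12(1-i)P^++\frac12(1+i)P^-$. Then $\frac U4\sum_\pm P_{jx}^\pm(Q_{jx}^\pm-1)=-U\operatorname{Re}\big([P_{jx}]g_{jx}\big)$, and so

$$
\frac{\mathcal LF}{F}\le\sum_j\operatorname{tr}G_j\operatorname{Re}\big(AX_j-Y_j\Omega_j\big),\qquad \Omega_j=\operatorname{diag}\big(U[P_{jx}]\big)_{x\in\Lambda}.
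$$

The real part of a matrix means its Hermitian part. Since $\operatorname{tr}G_jX_j=N_j/2$, condition (8) follows if

$$
\operatorname{Re}\big(AX_j-Y_j\Omega_j\big)\le(2j-1)\Delta\,X_j\qquad\text{for every shell }j. \tag{10}
$$

Each shell thus faces the one-exciton problem, with $U$ replaced by a complex, site-dependent charging energy produced by the shells below it. We control these energies by confining them to discs,

$$
\mathbb D(C,\rho)=\{z\in\mathbb C:\ |z-C|\le\rho C\},\qquad C>0,
$$

and we call $\rho$ the relative radius.

Consider the factor contributed by a shell with $X_j=X_E$. Let $\theta=1$ if the shell has two levels and $\theta=\frac12$ if it has one. Each $X_E^{1/2}\Gamma_\alpha X_E^{1/2}$ is an orthogonal projection, so $\|2X_E^{1/2}G_jX_E^{1/2}-\theta\|\le\theta$. With $\kappa=D/u$ we have

$$
\langle X_E^{-1}\rangle=1+\kappa,\qquad \langle X_E^{-1}Y_E\rangle=-\kappa,\qquad \langle X_E^{-1}Y_E^2\rangle=\kappa .
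$$

Taking the matrix element between $X_E^{-1/2}|x\rangle$ and $X_E^{-1/2}Y_E|x\rangle$ therefore gives $|2g_{jx}+\theta\kappa|\le\theta\sqrt{\kappa(1+\kappa)}$. Since $[Q_{jx}]=1-2\bar g_{jx}$, we find, for any orbitals,

$$
[Q_{jx}]\in
\begin{cases}
\mathbb D\big(1+\kappa,\ r\big), & \theta=1,\\[2pt]
\mathbb D\big(1+\tfrac\kappa2,\ r/(2-r^2)\big), & \theta=\tfrac12,
\end{cases}
\qquad r=\sqrt{D/E}. \tag{11}
$$

Two lemmas complete the preparation. The first shows how fast the discs grow when the factors are multiplied.

**Lemma 1.** *Let $[P]\in\mathbb D(C,\rho)$ and $[Q]\in\mathbb D(c,r)$, where $\rho,r>0$ and $\rho+r\le1$. Then the pair $P^\pm Q^\pm$ satisfies $[PQ]\in\mathbb D\big(Cc(1+\rho r),\,\rho+\frac54r\big)$.*

*Proof.* By scaling, take $C=c=1$, and write $[P]=1+p$, $[Q]=1+q$. Then $P^\pm=1+\operatorname{Re}p\mp\operatorname{Im}p$, and likewise for $Q$. Multiplying gives

$$
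[PQ]=1+p+q+\operatorname{Re}(p\bar q)+i\operatorname{Im}(pq).
$$

This is real-affine in $p$ and in $q$ separately, so by convexity we may assume $|p|=\rho$ and $|q|=r$. Put $\eta=\rho r-\operatorname{Re}(p\bar q)\ge0$. Then $|p+q|^2=(\rho+r)^2-2\eta$, and hence

$$
|p+q|\le\rho+r-\frac{\eta}{\rho+r}\le\rho+r-\eta .
$$

It follows that $\big|[PQ]-1-\rho r\big|\le|p+q|+\eta+\rho r\le\rho+r+\rho r$. The relative radius is

$$
\frac{\rho+r+\rho r}{1+\rho r}=\rho+r\,\frac{1+\rho-\rho^2}{1+\rho r}\le\rho+\tfrac54r.\qquad\square
$$

The second lemma bounds the energy that a shell can gain from a disc of given size.

**Lemma 2.** *Let $C\ge E_*$ and $\nu\ge1$. If $d=2$, assume also that $\nu=1$ or $\nu\ge2$. There is an $E>E_*$ such that*

$$
\operatorname{Re}(AX_E-Y_E\Omega)\le\Big(1+\frac W\sigma\,\nu\Big)\Delta_*X_E
$$

*for every diagonal matrix $\Omega$ with entries in $\mathbb D(C,\nu\delta)$.*

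*Proof.* Put $R=\nu\delta C$ and $S=\sqrt{E^2-W^2}$. Choose $E>E_*$ such that

$$
u-C=\frac{RD(2E-D)}{2WS}. \tag{12}
$$

A solution exists by continuity. At $E=E_*$ the left side is negative and the right side is positive, while as $E\to\infty$ the left side diverges and the right side tends to zero. The bound $ED\le W^2$ implies $2E-D\ge2S$, so

$$
u-C\ge RD/W. \tag{13}
$$

By Eq. (3), the Schwarz inequality and $\|\Omega-C\|\le R$,

$$
\operatorname{Re}(AX_E-Y_E\Omega)\le DX_E+(u-C)Y_E+\frac R2\Big(\frac SWY_E^2+\frac WS\Big)=\Big(D+\frac{f(A)}u\Big)X_E,
$$

where

$$
f(a)=(u-C)(a-D)+\frac R2\Big[\frac SW\,\frac{(a-D)^2}{E-a}+\frac WS(E-a)\Big].
$$

The function $f$ is convex on $[-W,W]$, so its maximum is at an endpoint. At $a=\pm W$ we have $1/(E-a)=(E+a)/S^2$, and the square bracket equals

$$
\frac{2uW^2+ED^2-aD(2E-D)}{WS}.
$$

Equation (12) cancels the terms linear in $a$ and leaves $f(\pm W)=Ru(2W^2-D^2)/(2WS)$. Therefore

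$$
\operatorname{Re}(AX_E-Y_E\Omega)\le bX_E,\qquad b=D+RW/S .
$$

It remains to bound $b$.

For the chain, $W^2=2\sigma^2\le2ED$, so $S^2\ge u^2-D^2$. Also $CR\ge\delta^2E_*^2=E_*\Delta_*\ge WD$, so (13) gives $u^2-C^2\ge2CRD/W\ge D^2$. Thus $S\ge C$, and $b\le\Delta_*+\nu\delta W$. The claim follows from $\sigma\delta\le\Delta_*$.

For the square lattice, use units with $\sigma=1$ and $W=2$. Put $v=E^{-2}$ and $\beta=\sqrt{E_*\Delta_*}$. From (5) we obtain $D\ge1/E$ and $\beta^{-2}\le1-\frac54v$. In particular $R=\nu\beta C/E_*\ge\nu$, and (13) gives

$$
C\le E\big[1-(1+\nu/2)v\big].
$$

Since $C>2$, this forces $E>1+\sqrt{5/2}$, so $v<0.151$. Using (6),

$$
\frac b{\Delta_*}\le\frac CE+\frac{2\nu C}{\beta S}\le\big[1-(1+\nu/2)v\big]\left(1+2\nu\sqrt{\frac{1-5v/4}{1-4v}}\right).
$$

For $\nu=1$ the right side is at most $3$, because

$$
(1-4v)\big(2+\tfrac32v\big)^2-4\big(1-\tfrac32v\big)^2\big(1-\tfrac54v\big)=v\big(7-\tfrac{183}4v+\tfrac94v^2\big)\ge0 .
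$$

For $\nu\ge2$ it is at most $1+2\nu$, because

$$
(1-4v)-(1-2v)^2\big(1-\tfrac54v\big)=v\big(\tfrac54-9v+5v^2\big)\ge0 .
$$

Both quadratic factors decrease on $[0,0.151]$ and are positive at its right end. $\square$

We can now choose the $X_j$ and verify (10). For the first shell $\Omega_1=U$, and $X_1=X_{E_*}$ satisfies (10) by Eq. (3). For a shell $j\ge2$ with $(2j-1)\Delta\ge W$ we take $X_j=1$, and (10) reduces to $A\le(2j-1)\Delta$. Call the remaining shells $j\ge2$ *active*. They form a consecutive range starting at $j=2$.

Let $\gamma=1$ if $m\in\{1,M-1\}$ and $\gamma=\frac54$ otherwise, and put $\nu_j=1+\gamma(j-2)$. Every active shell satisfies

$$
\frac W\sigma\,\nu_j\Delta_*\le2(j-1)\Delta. \tag{14}
$$

For the chain this holds because $\frac54\sqrt2<2$. For the square lattice it is immediate if $\Delta=\frac54\Delta_*$, if $\gamma=1$, or if $j=2$. No other case arises. If $M=4$ and $m=2$, there are only two shells. If $\Delta_*\ge U/5$, then $\delta^2\ge\frac16$, so $5\Delta_*\ge5\sigma\delta>W$ and shell 3 is not active. Combining (14) with (6), we also get $\nu_j\delta\le2(j-1)\Delta/W<1$ for every active shell.

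We show by induction that, for each active $j$, the entries of $\Omega_j$ lie in a disc $\mathbb D(C_j,\nu_j\delta)$ whose center $C_j\ge E_*$ does not depend on the orbitals. For $j=2$ this is (11), with $C_2=E_*$.

Assume it for $j$. Lemma 2 supplies a matrix $X_j=X_E$ with $E>E_*$, and (14) shows that it satisfies (10). If shell $j+1$ is also active, then $5\Delta_*<W<E_*$, so $\delta^2<\frac15$. By (6) and (11), $[Q_{jx}]$ lies in a fixed disc with center at least 1 and relative radius $\frac45\gamma\delta$. For $\gamma=1$ this uses the fact that every shell beyond the first has only one level. Lemma 1 applies because $\nu_{j+1}\delta<1$. It places the entries of $\Omega_{j+1}$ in $\mathbb D(C_{j+1},\nu_{j+1}\delta)$ with $C_{j+1}\ge C_j$.

Hence (10) holds for all shells, so $\hat K\ge\hat K'\ge0$. The theorem is proved. $\square$

We now express the result in terms of the tunneling. At fixed $U$ and $\Delta$, the quantity $\Delta_*$ increases with $t$. It equals $\Delta$ at the unique $t_c\in\big(0,(U+\Delta)/4d\big)$ with

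$$
\frac1{|\Lambda|}\sum_k\frac U{U+\Delta-4t_c\sum_\mu\cos k_\mu}=1. \tag{15}
$$

Since $\hat K$ is affine in $t$, positivity at $t_c$ implies $\hat K\ge(1-t/t_c)\Delta\hat{\mathcal N}$ for $t<t_c$. The last condition in (b) is therefore needed only at $t_c$, where it reads $\Delta\ge U/5$. As $L\to\infty$, Eq. (15) becomes

$$
t_c=\tfrac14\sqrt{\Delta(\Delta+2U)}\quad(d=1),\qquad\quad \mathbf K\!\left(\frac{8t_c}{U+\Delta}\right)=\frac{\pi(U+\Delta)}{2U}\quad(d=2), \tag{16}
$$

where $\mathbf K$ is the complete elliptic integral of the first kind as a function of its modulus.

The first formula is the saturation line of the half-filled two-level chain [3], which is now seen to hold for every $M$ and $m$. For $U\gg\Delta$ it gives $t_c^2=\Delta U/8$, the $n\to1$ limit of Eq. (2) of Ref. [1]. The square of four dots in Fig. 1 of Ref. [1] is the case $d=1$, $L=4$. There $t_c=\frac14(U+\Delta)\sqrt{2\Delta/(U+2\Delta)}$, which is about $0.20\,U$ for $\Delta=0.3\,U$.

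In cases (a) and (b), the line (16) is a true phase boundary. Below it the ground-state energy of $\hat K$ is zero. Above it, the exciton of the infinite lattice is exponentially bound and has negative energy, and its energy stays negative when it is cut off to a sufficiently large box. Placing one exciton in each of a set of disjoint boxes gives an energy per dot below some $-c<0$, uniformly for large $L$. The energy per dot is therefore nonanalytic at $t_c$.

The same estimate shows that the dot charges fluctuate above $t_c$. Only $\hat T$ can be negative in Eq. (2). The tunneling term on a bond at $x$ changes $q_x$, so its expectation is at most $2Mt\sqrt{\operatorname{Prob}(q_x\ne0)}$ in magnitude. In every ground state with $m|\Lambda|$ electrons, the expected fraction of dots with charge different from $m$ is thus bounded away from zero. Below $t_c$ it is exactly zero.

Finally, the stability of $|m\rangle$ extends beyond periodic arrays and equal spacings. Any finite open array is obtained from a large periodic one by freezing the other dots with their lowest $m$ levels filled. This only restricts the Hilbert space, so the open array is blockaded for $t$ below the value (16). Moving the levels outside shell 1 farther from the chemical potential adds a nonnegative operator to $\hat K$ and leaves the exciton unchanged. The same $t_c$ therefore holds for any level scheme whose spacing is $\Delta$ between levels $m$ and $m+1$ and at least $\Delta$ elsewhere.

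The result has several limitations. It concerns integer fillings and level-independent tunneling. For a square array with $M\ge5$, $2\le m\le M-2$ and $\Delta_*<U/5$, we have shown only that the critical spacing lies between $\Delta_*$ and $\frac54\Delta_*$. The loss comes from Lemma 1. We have also not determined the order of the transition or the charge gap above $t_c$, and we do not address the second transition proposed in Ref. [1], at which the collective blockade collapses.

In conclusion, the blockade of individual dots in a multilevel array ends exactly when one exciton reaches zero energy. We have proved this for linear arrays at all integer fillings and all couplings, and for square arrays under any one of the conditions (b). These include every value of $M$ studied in Ref. [1], and arbitrary $M$ at one electron per dot. In all these cases the additional levels do not move the phase boundary.
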